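\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
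\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[A converse to the local-global principle for tori]
{A converse to the local-global principle for retract rational tori
over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued
field whose residue field $\kappa$ has characteristic $p>0$; for example,
$F=\Q_p(t)$. Let $G$ be a finite group and $M$ a $G$-lattice. Each Galois
extension of $F$ with group $G$ defines a torus with cocharacter lattice $M$.
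We prove that the Tate--Shafarevich groups of these tori, taken with respect
to all discrete valuations, are all free of $p$-torsion if and only if $M$ is
$p$-retract rational. Otherwise they are arbitrarily large, and some are
infinite when $\kappa$ is infinite. No hypothesis is made on the curve, on its
reduction, or on $\kappa$. In particular, a lattice is retract rational exactly
when all its tori over all the fields $\Q_p(t)$ satisfy the local-global
principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $H$ a linear algebraic group over $F$. We write
$\Sh(F,H)$ for the set of classes in $H^1(F,H)$ which become trivial over the
completion of $F$ at every discrete valuation. The \emph{local-global
principle} for $H$ asserts that this set has one element. Over a number field,
where one includes the archimedean places, the principle holds for retract
rational tori. It also holds for many other tori, for reasons that depend only
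on the character lattice. By Tate's formula, the norm one torus of an extension
with quaternion Galois group of order $8$ is always such an example.

Now let $F$ be a semi-global field, that is, the function field of a smooth,
projective, geometrically integral curve over a complete discretely valued
field $K$. Let $\kappa$ be the residue field of $K$. Harbater, Hartmann and
Krashen (\cite{HHK1}) proved a local-global principle, with respect to the
overfields used in patching, for connected $F$-rational groups. Krashen
(\cite{Kr}) extended it to retract rational groups; see \cite{CTPS1} and
\cite{GP} for discrete valuations. The guiding question of \cite{HHK2} asks
what happens without rationality, and whether the obstruction is finite.

Colliot-Th\'el\`ene, Parimala and Suresh (\cite{CTPS2}) found the first torus
for which the principle fails, over a field whose reduction graph has a loop.
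For tori with good reduction the obstruction is studied in \cite{CT6}, where it
is described by the reduction graph and by $R$-equivalence over finite
extensions of $\kappa$. In the other direction, Mishra (\cite{Mi}) proved the
principle for the norm one torus of \emph{every} Galois extension of degree $n$
prime to $\mathrm{char}(\kappa)$, provided that the graph is a tree and that
$\kappa$ is algebraically closed, or finite with a primitive $n$-th root of
unity. These tori are usually not retract rational. So over a field such as
$\Q_p(t)$, rationality is far from necessary for tame tori.

We show that at the residue characteristic it is necessary. If $M$ is a lattice
for a finite group $G$ and $L/F$ is a Galois extension with group $G$, let
$T_{M,L}$ be the $F$-torus split by $L$ with cocharacter lattice $M$. Whether
it is retract rational depends only on $M$, and we then call $M$ retract
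rational. We prove the following (see Corollary \ref{allp}).

\begin{theorem}\label{thmA}
A $G$-lattice $M$ is retract rational if and only if the local-global principle
holds for $T_{M,L}$ for every prime $p$ and every Galois extension $L/\Q_p(t)$
with group $G$.
\end{theorem}

This comes from a more precise result about a single, arbitrary semi-global
field (Proposition \ref{easy} and Theorem \ref{main}). It uses the $p$-local
form of retract rationality, recalled in Definition \ref{pret}.

\begin{theorem}\label{thmB}
Let $F$ be a semi-global field whose residue field $\kappa$ has characteristic
$p>0$. Let $G$ be a finite group and $M$ a $G$-lattice.
\begin{itemize}
\item If $M$ is $p$-retract rational, then $\Sh(F,T_{M,L})$ has no $p$-torsion
for any Galois extension $L/F$ with group $G$.
\item If $M$ is not $p$-retract rational, then for every $r\geq1$ there is a
Galois extension $L/F$ with group $G$ such that $\Sh(F,T_{M,L})$ has a
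subquotient isomorphic to the additive group $\kappa^r$.
\end{itemize}
\end{theorem}

\textbf{Remark}: The first assertion is a quick consequence of known results;
the content is in the second. The classes that we construct are trivial over
all the fields of a finite patching. Hence the patching obstruction can be
infinite, even for $F=K(t)$, as soon as $\kappa$ is infinite of positive
characteristic. By contrast it is finite for all tori when $\kappa$ is finitely
generated over $\Q$ (\cite[Theorem 3.2]{CT6}). The second assertion has no
analogue at the primes different from $p$, by Mishra's theorem.

In the last section we apply Theorem \ref{thmB} to norm equations and to
quasi-split reductive groups.

Here is the plan of the proof. Take a flasque resolution
$1\to T_S\to T_Q\to T_M\to1$. There may be no loops in the graph and no
$R$-equivalence over $\kappa$, so the obstruction has to come from elsewhere.
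In Section \ref{perm} we prove a numerical test for permutation lattices. In
Section \ref{cdvf} we twist the resolution by a totally ramified $p$-extension
of a local field of characteristic $p$. The test shows that, unless $M$ is
$p$-retract rational, the map of N\'eron models induced by $T_Q\to T_M$ becomes
inseparable on the special fibre after a tame base change. This attaches to a
point of $T_M$ over a discretely valued field an element of the residue field,
defined modulo $p$-th powers. In Section \ref{twodim} we carry this invariant
over to any characteristic and show that it has no poles on points defined
over certain two dimensional complete fields. In Section \ref{lgp} we build $L$
inside a small disc on the given curve, so that the invariant takes its values
on a cyclic cover of a rational component of the special fibre. Every exact
regular differential of the right character on this cover then gives a
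reciprocity law, and these laws detect the required classes.

\section{Preliminaries}

\subsection{Patching}\label{patch}

Let $F$ be a semi-global field and $\XX$ a regular projective model of $F$
whose reduced special fibre $X$ is a union of regular curves with normal
crossings. For a point $P$ of $X$, closed or not, $F_P$ is the fraction field
of the completed local ring $\widehat R_P$. If $P$ is a closed point on the
component with generic point $\eta$, the branch field $F_{P,\eta}$ is the
completion of $F_P$ along that component.

Let $\PP$ be a finite non-empty set of closed points of $X$ containing the
nodes. Each component $U$ of $X\setminus\PP$, with generic point $\eta$, gives
a field $F_U\subset F_\eta$, and $F_U\subset F_P$ for $P\in U$. We use two
results of \cite{HHK2}, for a linear algebraic group $H$ over $F$.
\begin{itemize}
\item Torsors over the fields $F_U$ and $F_P$ ($P\in\PP$), with isomorphisms
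over the branch fields, come from a torsor over $F$
(\cite[Theorem 2.3 and Section 3]{HHK2}).
\item Patching trivial torsors gives an injection of pointed sets
\begin{equation}\label{cosets}
\prod_U H(F_U)\,\Big\backslash\prod_{(P,\eta)}H(F_{P,\eta})\,\Big/
\prod_{P\in\PP}H(F_P)\ \hookrightarrow\ \Sh(F,H),
\end{equation}
which is a homomorphism if $H$ is a torus
(\cite[Corollaries 3.6, 5.9 and Proposition 8.2]{HHK2}).
\end{itemize}

\subsection{Flasque resolutions and retract rationality}

Every $G$-lattice $M$ fits into an exact sequence
\begin{equation}\label{res}
0\to S\to Q\xrightarrow{\,q\,}M\to0
\end{equation}
in which $Q$ is a permutation lattice and $H^1(H,S)=0$ for every subgroup $H$
of $G$ (\cite{CTS}). In particular $Q^H\to M^H$ is onto. The associated sequence
of tori is a flasque resolution of $T_{M,L}$. Over any extension of $F$, the
image of the points of $T_{Q,L}$ is the group of $R$-trivial points of
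$T_{M,L}$.

\begin{defin}\label{pret}
The lattice $M$ is \emph{$p$-retract rational} if $S\otimes\Z_p$ is a
permutation lattice for a Sylow $p$-subgroup of $G$.
\end{defin}

Equivalently, multiplication on $S$ by some integer prime to $p$ factors
through a permutation $G$-lattice. This condition does not depend on
\eqref{res}, and it passes to subgroups. It is the lattice form of the notion
studied by Scavia (\cite{Sc}). The torus $T_{M,L}$ is retract rational if and
only if $M$ is $p$-retract rational for all $p$ (\cite{Sa}, \cite{Sc}).

\section{Permutation lattices}\label{perm}

Let $\Gamma$ be a finite $p$-group. Put $\Nm_\Gamma=\sum_{\sigma\in\Gamma}\sigma$
and $e_\Gamma=\Nm_\Gamma/|\Gamma|$. If $A\subset B$ are $\Z_p$-lattices of the
same rank $r$, with elementary divisors $p^{i_1},\dots,p^{i_r}$ (those equal to
$1$ included), put $\sz(A,B)=\sum_\alpha p^{i_\alpha}$. For a
$\Z_p\Gamma$-lattice $S$, put
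\[
\sz_\Gamma(S)=\sz(S^\Gamma,e_\Gamma S).
\]
This is additive on direct sums, and it equals the rank for permutation
lattices. We need the converse. It is a recognition theorem in the line of
Weiss (\cite{We}; see also \cite{MZ}), and we prove it directly.

\begin{lemma}\label{cyclic}
Let $C$ be a group of order $p$ and let $A\subset B$ be $\Z_pC$-lattices of the
same rank. Then $\sz(A^C,e_CB)\leq\sz(A,B)$. For $j\in\Z$ put
$D_j=(p^jB+A)/A$. If equality holds and $C$ acts non-trivially on $B$, then for
some $j$ there is $b\in D_j$ with $pb=0$ and $\Nm_Cb\notin pD_j$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $C$, and put $\Delta=\sigma-1$ and $\Nm=\Nm_C$. Note that
$pD_j=D_{j+1}$. Let $d_j$, $n_j$, $y_j$, $f_j$ be the lengths of $D_j$,
$\Nm D_j$, $\Delta D_j$, $\Nm(D_j/pD_j)$. We have
$d_j=\sum_\alpha\max(0,i_\alpha-j)$ and
$\Nm D_j\simeq(p^{j+1}e_CB+A^C)/A^C$. Hence
\[
\sum_{j\in\Z}p^jd_j=\frac{p}{(p-1)^2}\sz(A,B),\qquad
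\sum_{j\in\Z}p^{j+1}n_j=\frac{p}{(p-1)^2}\sz(A^C,e_CB).
\]
The module $E_j=\Nm D_j+pD_j$ has length $d_{j+1}+f_j$, and
$\Delta E_j=\Delta D_{j+1}$. Since $\Nm D_j\subset E_j^C$, we get
\begin{equation}\label{one}
n_j\leq d_{j+1}+f_j-y_{j+1}.
\end{equation}
The $\Fp C$-module $D_j/pD_j$ has $f_j$ free summands, so
\begin{equation}\label{two}
y_j-y_{j+1}=\dim\Delta D_j/p\Delta D_j\geq\dim\Delta(D_j/pD_j)\geq(p-1)f_j.
\end{equation}
Multiplying \eqref{two} by $p^{j+1}$ and summing gives
$\sum p^jy_j\geq\sum p^{j+1}f_j$. Doing the same with \eqref{one} now gives the
inequality.

If equality holds, then \eqref{one} and \eqref{two} are equalities for all $j$.
Suppose that the action is non-trivial, and take the largest $j$ with
$\Delta D_j\neq0$. Then $p\Delta D_j=0$, so $\Nm$ acts on $D_j$ as
$p+\Delta^{p-1}$. Equality in \eqref{one} gives $\Nm D_j=E_j\supset pD_j$.
Equality in \eqref{two} gives $f_j>0$ and $\Delta D_j\cap pD_j=0$. Choose
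$b_1\in D_j$ with $\Nm b_1\notin pD_j$, and then $b_2\in D_j$ with
$\Nm b_2=pb_1$. The element $p(b_1-b_2)=\Delta^{p-1}b_2$ lies in
$\Delta D_j\cap pD_j$, so it is zero. Thus $b=b_1-b_2$ is as required.
\end{proof}

\begin{prop}\label{test}
Let $S$ be a $\Z_p\Gamma$-lattice. Then $\sz_\Gamma(S)\leq\rk S$, and if
equality holds then $S$ is a permutation lattice.
\end{prop}

\begin{proof}
We use induction on $|\Gamma|$, and then on the rank. Let $\Gamma_0$ be a
maximal subgroup and $C=\Gamma/\Gamma_0$. Lemma \ref{cyclic}, applied to
$A=S^{\Gamma_0}$ and $B=e_{\Gamma_0}S$, gives
$\sz_\Gamma(S)\leq\sz_{\Gamma_0}(S)\leq\rk S$. Suppose that
$\sz_\Gamma(S)=\rk S$. By induction $S$ is a permutation lattice for every
maximal subgroup.

\emph{Case 1: $S^{\Gamma_0}\neq S^\Gamma$ for some maximal subgroup $\Gamma_0$.}
Choose a basis of $S$ permuted by $\Gamma_0$. Let its orbits have sizes
$p^{i_\alpha}$ and sums $s_\alpha$. The $s_\alpha$ form a basis of $A$, and the
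$p^{-i_\alpha}s_\alpha$ form a basis of $B$. The $p$-torsion of $D_j$ has as
basis the $p^{-1}s_\alpha$ with $i_\alpha>j$. So Lemma \ref{cyclic} gives
indices $\alpha,\alpha'$ with $i_\alpha\geq i_{\alpha'}=j+1$ such that the
coefficient of $s_{\alpha'}$ in $\Nm_Cs_\alpha$ is a unit.

Take basis vectors $v,v'$ in these two orbits, with stabilizers
$H,H'\subset\Gamma_0$. The vector $v$ and the coordinate function of $v'$ define
$\Gamma$-maps
\[
\Z_p[\Gamma/H]\to S\to\Z_p[\Gamma/H'].
\]
The composite sends the sum of all cosets to a unit times the sum of all cosets.
Modulo $p$ it is therefore injective on invariants, and hence injective. As
$[\Gamma:H]\geq[\Gamma:H']$, it is an isomorphism. So $\Z_p[\Gamma/H]$ is a
direct summand of $S$, and induction applies to a complement.

\emph{Case 2: $S^{\Gamma_0}=S^\Gamma$ for every maximal subgroup $\Gamma_0$.}
We show that $\Gamma$ acts trivially. It is enough to show that it acts through
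an elementary abelian quotient, since $S\otimes\Q$ is then spanned by the
invariants of the maximal subgroups. So we may assume $|\Gamma|>p$. Choose a
central subgroup $Z$ of order $p$ and a maximal subgroup $\Gamma_0\supset Z$.

The idempotents $e_\Gamma$ and $e_{\Gamma_0}$ agree on $S\otimes\Q$. Hence
$\sz_{\Gamma/Z}(S^Z)=\sz_{\Gamma_0/Z}(S^Z)=\rk S^Z$, and $S^Z$ is a permutation
lattice by induction. A non-trivial orbit in a basis would contradict the
hypothesis of this case. So $\Gamma$ acts trivially on $S^Z$. The coinvariants
$S_Z$ are torsion free, because $S$ is a permutation lattice for $Z$. Thus
$\Gamma$ acts trivially on $S_Z$ as well.

The group $Z$ makes $S/S^Z$ a lattice over $\Z_p[\zeta_p]$, and its reduction
modulo $\lambda=1-\zeta_p$ is a quotient of $S_Z$. So $\Gamma$ acts on $S/S^Z$ by
matrices congruent to $1$ modulo $\lambda$. Their commutators and $p$-th powers
are congruent to $1$ modulo $\lambda^2$. By the binomial formula, a matrix of
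$p$-power order with this property is the identity. Hence $\Gamma$ acts on
$S/S^Z$, and so on $S$, through an elementary abelian quotient.
\end{proof}

\section{Wild tori over complete discretely valued fields}\label{cdvf}

\begin{notation}\label{not}
In Sections \ref{cdvf} and \ref{twodim}, $\Gamma$ is a $p$-group and $M$ is a
$\Gamma$-lattice which is not $p$-retract rational. We fix a sequence
\eqref{res}. Let $k$ be a finite field of characteristic $p$ and let
$\mathbf L/k((\tau))$ be a totally ramified Galois extension with group
$\Gamma$. Let $T_S$, $T_Q$, $T_M$ be the tori over $k((\tau))$ that it defines.

For $n$ prime to $p$, put $\varpi=\tau^{1/n}$ and
$\mathbf L_n=\mathbf L(\varpi)$. We enlarge $k$ whenever convenient; in
particular $\mu_n\subset k$, and $\mu_n$ acts by $\zeta(\varpi)=\zeta\varpi$.
Let $\cQ_n$ and $\cT_n$ be the N\'eron models, locally of finite type, of $T_Q$
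and $T_M$ over $k[[\varpi]]$. Let $\sQ_n$ and $\sT_n$ be the identity components
of their special fibres. The group $\mu_n$ acts on all of these.
\end{notation}

Since $k$ is perfect, these N\'eron models commute with base change to
$E[[\varpi]]$ for every field $E\supset k$ (\cite[10.1, Proposition 3]{BLR}).
The model $\cQ_n$ is a product of Weil restrictions of the N\'eron model of
$\Gm$, and $\Lie\cQ_n=(Q\otimes\OO_{\mathbf L_n})^\Gamma$.

\begin{prop}\label{insep}
If $n\geq|\Gamma|^2$, then $\Lie\sQ_n\to\Lie\sT_n$ is not surjective.
\end{prop}

\begin{proof}
Suppose that it is. Then the kernel $\cS$ of $\cQ_n^0\to\cT_n$ is smooth, with
generic fibre $T_S$ and Lie algebra $(S\otimes\OO_{\mathbf L_n})^\Gamma$.

Normalize the valuation by $v(\tau)=1$, and let $x$ be a uniformizer of
$\mathbf L$. For $\xi\in S\otimes\mathbf L$, let $v(\xi)$ be the least valuation
of a coordinate. For $\gamma\in|\Gamma|^{-1}\Z$, let $W_\gamma\subset S\otimes k$
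be the space of reductions of the elements $x^{-|\Gamma|\gamma}\xi$, where
$\xi\in(S\otimes\mathbf L)^\Gamma$ and $v(\xi)\geq\gamma$. These spaces, for
$0\leq\gamma<1$, are the graded pieces of a filtration on
$(S\otimes\OO_{\mathbf L})^\Gamma/\tau$. Hence
\begin{equation}\label{count}
\sum_{0\leq\gamma<1}\dim W_\gamma=\rk S.
\end{equation}
Choose a basis $(s_\alpha)$ of $S^\Gamma$ such that $(p^{-i_\alpha}s_\alpha)$ is
a basis of $e_\Gamma S$. Let $(\lambda_\alpha)$ be the basis of
$\Hom(S,\Z)^\Gamma=\Hom(e_\Gamma S,\Z)$ dual to the latter. We claim that if
$\gamma$ has exact denominator $p^j$, then $W_\gamma$ lies in the span of the
$s_\alpha$ with $i_\alpha\geq j$.

Let $\xi\in(S\otimes\mathbf L)^\Gamma$ with $v(\xi)\geq\gamma$, and put
$a=\lfloor n\gamma\rfloor$. Then $\varpi^{-a}\xi\in\Lie\cS$. Let $u$ be a variable
and $\varepsilon=\varpi^au$. By smoothness there is a point
\[
c\in\cS\bigl(k[[\varpi]][\varepsilon]/(\varepsilon^{|\Gamma|})\bigr),
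\qquad c\equiv1+\xi u\pmod{u^2}.
\]
Let $\mu_n$ act trivially on $u$. The points congruent to $1$ modulo
$\varepsilon$ form an abelian group of $p$-power exponent. So by averaging we may
suppose that $c$ is fixed by $\mu_n$. The coordinates of $c$ then lie in
$\mathbf L[u]/(u^{|\Gamma|})$. The coefficient of $u^i$ in each of them has
valuation at least $ia/n>i\gamma-|\Gamma|^{-1}$, and hence at least $i\gamma$.

Substitute $x^{-|\Gamma|\gamma}u$ for $u$ and reduce modulo $x$. As
$\sigma(x)/x\equiv1$ for all $\sigma\in\Gamma$, we obtain
\[
\bar c\in(S\otimes I)^\Gamma,\qquad I=1+u\,k[u]/(u^{|\Gamma|}),
\]
where $\Gamma$ acts trivially on $I$. Since $H^1(\Gamma,S)=0$, we have
$(S\otimes I)^\Gamma=S^\Gamma\otimes I$. Write
$\bar c=\prod s_\alpha\otimes c_\alpha$. The coefficients of $\lambda_\alpha(c)$
lie in $k((\tau))$, so their valuations are integers. Therefore
\[
c_\alpha^{\,p^{i_\alpha}}=\lambda_\alpha(\bar c)\equiv1\pmod{u^{p^j}}.
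\]
If $i_\alpha<j$, this forces the coefficient of $u$ in $c_\alpha$ to vanish. The
claim follows.

There are $p^{i}$ values of $\gamma$ in $[0,1)$ whose denominator divides
$p^{i}$. So \eqref{count} gives $\rk S\leq\sum p^{i_\alpha}$. By Proposition
\ref{test}, $S\otimes\Z_p$ is a permutation lattice, contrary to our hypothesis.
\end{proof}

We now extract a function from this inseparability, and we control the action
of $\mu_n$ on it by Edixhoven's filtration (\cite{Ed}). The behaviour of this
filtration under surjections of tori is studied by Overkamp and Vanni
(\cite{OV}), who give a biquadratic example in which the jumps of the source and
of the target are disjoint. The numerical conditions below will serve to make
certain differential forms exact.

\begin{prop}\label{beta}
There are an integer $n$ prime to $p$, a divisor $\ell$ of $n$, integers $a,m$
with
\[
0<a<\ell,\qquad 0\leq m\leq p-2,\qquad p\mid a+m\ell,
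\]
and a regular function $\beta$ on $\sT_n$ such that:
\begin{itemize}
\item $\zeta(\beta)=\zeta^a\beta$ for $\zeta\in\mu_\ell$;
\item for every field $E\supset k$, the function $\beta$ induces a surjective
homomorphism $\sT_n(E)\to E/E^p$ which vanishes on the image of $\sQ_n(E)$.
\end{itemize}
\end{prop}

\begin{proof}
We may work over $k=\Fpbar$, since the final data descend to a finite field. Let
$n\geq|\Gamma|^2$ be prime to $p$.

\emph{Step 1: the function.} Tori over $k((\varpi))$ have trivial $H^1$, so
$\cQ_n(k)\to\cT_n(k)$ is onto. The component group of $\cQ_n$ is finitely
generated. Thus the cokernel of $\sQ_n\to\sT_n$ is a connected affine group
whose group of points is finitely generated, and so it is trivial.

The maximal torus of $\sQ_n$ is $Q^\Gamma\otimes\Gm$. The natural map
$M^\Gamma\otimes\Gm\to\sT_n$ is a closed immersion, because its composite with
the reduction map $\sT_n\to M\otimes\Gm$ is one. As $Q^\Gamma\to M^\Gamma$ is
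onto, $\sQ_n\to\sT_n$ is smooth on the maximal tori. By Proposition \ref{insep},
the unipotent part $\mathsf U$ of its kernel is not reduced.

Hence $\Hom(\mathsf U/\mathsf U_{\rm red},\alpha_p)$ is a non-zero vector space.
Push out the extension $\sQ_n\to\sT_n$ along a $\mu_n$-eigenvector in this
space. We get
\[
0\to\alpha_p\to\sT'\to\sT_n\to0,
\]
where $\sT'$ is a quotient of $\sQ_n$. As an $\alpha_p$-torsor over the affine
scheme $\sT_n$, it is obtained by extracting a $p$-th root of a function
$\beta_n$. We may choose $\beta_n$ so that $\zeta(\beta_n)=\zeta^{a_n}\beta_n$ for
$\zeta\in\mu_n$, with $0\leq a_n<n$. The connecting homomorphism
$\sT_n(E)\to H^1(E,\alpha_p)=E/E^p$ is induced by $\beta_n$ and kills
$\sQ_n(E)$. It is onto, since $\sT'$ is smooth, connected and split solvable.

\emph{Step 2: $a_n\neq0$.} The form $d\beta_n$ is translation invariant, and it
pulls back to zero on $\sQ_n$. It is non-zero because $\sT'$ is reduced. It
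vanishes on the maximal torus, so it is non-zero on the unipotent part of
$\sT_n$.

The unipotent part of $\sQ_n(k)$ is a product of groups
$1+x'k[x']/(x'^{\,[\Gamma:H]})$, where $x'$ is a uniformizer of $\mathbf L_n^H$.
The group $\mu_n$ acts faithfully on $(x')/(x'^{\,2})$, and $n>|\Gamma|$. So this
$p$-group has no non-trivial $\mu_n$-invariants. The same holds for its quotient,
the unipotent part of $\sT_n(k)$. Fixed loci of $\mu_n$ on smooth schemes are
smooth, so the Lie algebra of that unipotent part has no invariants either.
Thus $a_n\neq0$.

\emph{Step 3: the position of $a_n/n$.} For $i\in\Z$ put
\[
\Lambda^{i/n}=\Lie T_M\cap\varpi^i\Lie\cT_n,
\]
a lattice in the $k((\tau))$-vector space $\Lie T_M$. The model $\cT_n$ is the
fixed locus of $\mu_{n'}$ on the Weil restriction of $\cT_{nn'}$, since that
locus is smooth and has the N\'eron mapping property (see \cite{Ed}). So
$\Lambda^{i/n}$ depends only on the number $i/n$. These lattices decrease, and
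$\Lambda^1=\tau\Lambda^0$. Hence there is a finite set $J\subset[0,1]$ such that
$\Lambda^\gamma$ is constant on each subinterval of $[0,1]$ disjoint from $J$.

The $\zeta^{-i}$-eigenspace of $\Lie\sT_n$ is
$\varpi^{-i}(\Lambda^{i/n}/\Lambda^{(i+1)/n})$. It is non-zero for $i=a_n$,
because $d\beta_n\neq0$. So the interval $[a_n/n,(a_n+1)/n]$ meets $J$.

\emph{Step 4: the choice of $n$ and $\ell$.} Define $0<a_n'<n$ by
$pa_n'\equiv a_n\pmod n$, and write $\{\cdot\}$ for the fractional part. It
suffices to find $n$ and a divisor $b$ of $n$ with
\begin{equation}\label{frac}
0<\{ba_n'/n\}<1-1/p.
\end{equation}
Indeed, let $\ell=n/b$, let $a'$ be the remainder of $a_n'$ modulo $\ell$, and
write $pa'=a+m\ell$ with $0\leq a<\ell$. Then $a\neq0$, $m\leq p-2$ and
$a\equiv a_n\pmod\ell$, so we may take $\beta=\beta_n$.

Let $n$ run through a sequence whose terms are eventually divisible by any given
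integer prime to $p$. We may assume that $a_n'/n$ tends to a limit $\theta$.

Suppose that $p\theta\in\Z$. Then the distance from $a_n/n$ to $\{0,1\}$ tends
to zero. Since $J$ is finite, Steps 2 and 3 give $a_n=n-1$ for large $n$. So
$pa_n'+1$ is a multiple of $n$ smaller than $pn$. Thus $pa_n'<(p-1)n$, and
\eqref{frac} holds with $b=1$.

Suppose that $p\theta\notin\Z$. Then there is $b>0$ prime to $p$ with
$0<\{b\theta\}<1-1/p$. For irrational $\theta$ this follows from
equidistribution. If $\theta$ has denominator $e$, then one of $b=1$ and $b=pe-1$
gives $0<\{b\theta\}\leq1/2$. Equality can occur only for $\theta=1/2$, and then
$p$ is odd. With this $b$, \eqref{frac} holds for large $n$.
\end{proof}

Fix $n,\ell,a,m$ as in Proposition \ref{beta}. Let $\cG$ be the affine
$k[[\varpi]]$-scheme of finite type defined by
\[
\cG(R)=\bigl(M\otimes(\OO_{\mathbf L_n}\otimes_{k[[\varpi]]}R)^\times\bigr)^\Gamma.
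\]
Define $\widetilde{\cG}$ in the same way from $Q$.

\begin{cor}\label{phi}
There are an integer $c\geq1$ and a regular function $\phi$ on $\cG$, with
$\zeta(\phi)=\zeta^{a+c}\phi$ for $\zeta\in\mu_\ell$, such that the following
holds for every field $E\supset k$. The values of $\phi$ on $\cG(E[[\varpi]])$
are divisible by $\varpi^c$, and
\[
g\longmapsto\varpi^{-c}\phi(g)\bmod\varpi
\]
is a surjective homomorphism $\cG(E[[\varpi]])\to E/E^p$ which kills the image
of $\widetilde{\cG}(E[[\varpi]])$.
\end{cor}

\begin{proof}
The group $\cG(E[[\varpi]])$ consists of the bounded points of $T_M$. It is
therefore $\cT^{\rm ft}(E[[\varpi]])$, where $\cT^{\rm ft}\subset\cT_n$ is the
N\'eron model of finite type, which is affine (see \cite[Section 3]{CY}). We may
assume that every component of its special fibre has a $k$-point. Extend $\beta$
to these components by translation. As $k=k^p$, the result is independent of the
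chosen points modulo $p$-th powers. So it still induces a homomorphism, and we
may replace it by its $\zeta^a$-eigencomponent. Lift it to an eigenfunction on
$\cT^{\rm ft}$. The schemes $\cT^{\rm ft}$ and $\cG$ have the same generic fibre,
so this lift has the form $\varpi^{-c}\phi$.
\end{proof}

\section{Wild tori over two dimensional complete fields}\label{twodim}

\subsection{Lifting the extension}

To include fields such as $\Q_p(t)$, we deform $\mathbf L$ to either
characteristic. The next lemma is a simple statement of the kind proved by
Garuti (\cite{Ga}). The later use of congruences between the two
characteristics follows an idea of Deligne (\cite{De}), which Chai and Yu
(\cite{CY}) applied to tori.

\begin{lemma}\label{lift}
There are a finite extension $K_1$ of $\Q_p$, with residue field $k$, and a
Galois extension $\mathfrak L/K_1(\tau)$ with group $\Gamma$ such that:
\begin{itemize}
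\item the Gauss valuation is inert, with separable residue extension;
\item this residue extension of $k(\tau)$ is totally ramified at $\tau=0$;
\item the point $\tau=\infty$ splits completely in $\mathfrak L$.
\end{itemize}
The same is true with $K_1=k((\pi_1))$ for some finite field $k$.
\end{lemma}

\begin{proof}
Let $E\subset E'$ be fields such that $H^2(E,\Z/p)=0$ and
$H^1(E,\Z/p)\to H^1(E',\Z/p)$ is onto. Then every $\Gamma$-torsor over $E'$ comes
from $E$. This follows by induction along a central series with quotients
$\Z/p$: lift by the first condition and correct the lift by the second.

The maximal pro-$p$ Galois group of $\Fpbar((\tau))$ is free of infinite rank, so
it has $\Gamma$ as a quotient. Apply the remark to
$\Fpbar(\tau)\subset\Fpbar((\tau))$. This gives the residue extension. In
characteristic $p$ we descend it to some $k$ and extend scalars. In
characteristic zero we lift it to an unramified extension of the henselization
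$E'$ of $E=\overline{\Q}_p(\tau)$ at the Gauss valuation. The remark applies
again, by Tsen's theorem, Kummer theory and the density of $E$ in $E'$. We then
descend to some $K_1$.

Finally, a substitution $\tau\mapsto\tau/(1+\epsilon\tau)$ with $\epsilon$
integral moves $\infty$ off the branch locus. After enlarging $K_1$ (only its
residue field, in characteristic $p$), this point splits.
\end{proof}

Fix such an extension. Let $\OO_1$ be the ring of integers of $K_1$ and $\pi_1$ a
uniformizer. In Notation \ref{not}, take for $\mathbf L$ the completion of the
residue extension at $\tau=0$. We obtain $n,\ell,a,m,c,\phi$, after replacing
$K_1$ by an unramified extension. Put $\varpi=\tau^{1/n}$ again. For a large
multiple $C$ of $n$, consider
\[
A=\OO_1[[\varpi,z]]/(z\varpi^C-\pi_1).
\]
This is a regular local ring with parameters $\varpi,z$, and $A/(z)=k[[\varpi]]$.
The group $\mu_n$ acts on it, fixing $z$. For a subgroup $H$ of $\Gamma$, let
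$B_H$ be the normalization of $A$ in $\mathfrak L^H\otimes_{K_1(\tau)}\Frac A$.
Write $B$ for $B_{\{1\}}$.

\begin{lemma}\label{eis}
For $C$ large, $B_H=A[x_H]$, where $x_H$ is a root of a monic polynomial of
degree $[\Gamma:H]$ whose other coefficients are divisible by $\varpi$. Its
constant term is a unit times $\varpi$, and its discriminant is a unit times a
power of $\varpi$. Moreover $B/(z)=\OO_{\mathbf L_n}$, compatibly with the action
of $\Gamma\times\mu_n$.
\end{lemma}

\begin{proof}
Choose $x_H\in\mathfrak L^H(\varpi)$, integral for the Gauss valuation, whose
reduction is a uniformizer above $\varpi=0$. A polynomial in $\OO_1[\varpi]$ whose
reduction has order $i<C$ at $0$ is $\varpi^i$ times a unit of $A$. Apply this to
the numerators and denominators of the coefficients and of the discriminant of
the minimal polynomial of $x_H$, after taking out powers of $\pi_1=z\varpi^C$.
This gives the stated shape. Then $A[x_H]/(x_H)=A/(\varpi)$, so $A[x_H]$ is
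regular and equals $B_H$. The last assertion holds because the $z$-adic valuation
restricts to the Gauss valuation.
\end{proof}

We fix $C$ and write $x=x_{\{1\}}$. The element $\varpi$ is a unit times
$x_H^{[\Gamma:H]}$ in $B_H$. In particular $\sigma(x)/x\in B^\times$ for
$\sigma\in\Gamma$. For an $A$-algebra $R$, put
\[
T(R)=\bigl(M\otimes(B\otimes_AR)^\times\bigr)^\Gamma,\qquad
\wT(R)=\bigl(Q\otimes(B\otimes_AR)^\times\bigr)^\Gamma.
\]
If $z=0$ in $R$, then $T(R)=\cG(R)$. On fields containing $\Frac A$, the functor
$T$ is the torus $T_{M,\mathfrak L}$. We write $T$ for this torus over every field
containing $K_1(\tau)$.

As $B[1/\varpi]$ is \'etale over $A[1/\varpi]$, some element of $B$ has trace
$\varpi^\delta$ with $\delta\geq0$. Fix an integer $N>2\delta+2c$.

\begin{lemma}\label{hensel}
Let $R$ be a $\varpi$-adically complete $A$-algebra without $\varpi$-torsion.
Every point of $T(R/\varpi^N)$ is congruent modulo $\varpi^{N-\delta}$ to a point
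of $T(R)$. The same holds for $\wT$.
\end{lemma}

\begin{proof}
Lift the point to $g\in M\otimes(B\otimes R)^\times$, and write
$\sigma(g)/g=1+\varpi^Nb_\sigma$. Modulo $\varpi^N$, the $b_\sigma$ form an additive
cocycle. The element of trace $\varpi^\delta$ shows that
$\varpi^\delta b_\sigma\equiv\sigma b-b$ for some $b\in M\otimes B\otimes R$. Then
$g(1-\varpi^{N-\delta}b)$ is invariant modulo $\varpi^{2N-2\delta}$. Since
$2N-2\delta>N$, we can iterate and pass to the limit.
\end{proof}

\subsection{An invariant of $R$-equivalence classes}

\begin{defin}
A complete discrete valuation ring $V$ which is an $A$-algebra is
\emph{admissible} if $\varpi$ is a uniformizer of $V$ and $z\in\varpi^NV$. We write
$F_V$ for its fraction field and $E_V$ for its residue field.
\end{defin}

For $w\in M$ put
\[
\nu(w)=\prod_{\sigma\in\Gamma}\sigma(w)\otimes\sigma(x)\in T(A[1/\varpi]).
\]
The same formula makes sense for $Q$, so $\nu(w)\in q\wT(A[1/\varpi])$. The
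$x$-adic valuation of $\nu(w)$ is $\Nm_\Gamma w$. Since $\Hom(M,\Z)^\Gamma$ is dual
to $e_\Gamma M$, we have
\begin{equation}\label{norms}
\Nm_\Gamma M=\{w\in M^\Gamma:\lambda(w)\in|\Gamma|\Z
\text{ for all }\lambda\in\Hom(M,\Z)^\Gamma\}.
\end{equation}

\begin{prop}\label{inv}
Let $V$ be admissible. There is a unique homomorphism
\[
\beta_V:T(F_V)\to E_V/E_V^p
\]
which kills $q\wT(F_V)$ and is given on $T(V)$ by
$g\mapsto\varpi^{-c}\phi(g\bmod\varpi^N)\bmod\varpi$. It is surjective and
functorial in $V$. If $\mu_\ell$ acts on $V$ compatibly with its action on $A$,
then $\zeta(\beta_V(g))=\zeta^a\beta_V(\zeta(g))$ for $\zeta\in\mu_\ell$.
\end{prop}

\begin{proof}
By Cohen's theorem, $V/\varpi^N\simeq E_V[[\varpi]]/\varpi^N$ as a
$k[[\varpi]]$-algebra. Apply Lemma \ref{hensel} to $E_V[[\varpi]]$, and note that
$N-\delta>c$. Corollary \ref{phi} then shows that the formula makes sense and
defines a homomorphism on $T(V)$ which kills $q\wT(V)$. Lemma \ref{hensel} for $V$
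shows that it is onto.

Let $g\in T(F_V)$ have $x$-adic valuation $w\in M^\Gamma$. For
$\lambda\in\Hom(M,\Z)^\Gamma$ we have $\lambda(g)\in F_V^\times$, so $|\Gamma|$
divides $\lambda(w)$. By \eqref{norms}, $T(F_V)=T(V)\,\nu(M)$. In the same way
$\wT(F_V)=\wT(V)\,\nu(Q)$. So the homomorphism extends as required, and uniquely,
provided that it kills $\nu(w)$ whenever $\Nm_\Gamma w=0$. In that case
$\nu(w)=\prod\sigma(w)\otimes(\sigma(x)/x)$ lies in $T(A)$, and the formula gives
an element of $k=k^p$. The last two assertions hold on $T(V)$ by the formula, and
hence everywhere.
\end{proof}

\subsection{Regularity of the invariant}

We show that $\beta_V$ has no poles on points defined over two kinds of complete
local rings. We first remove the zeros and poles of the point itself.

\begin{lemma}\label{poles}
Let $R$ be an $A[1/\varpi]$-algebra such that all the rings $B_H\otimes_AR$ are
noetherian factorial domains. Then $T(\Frac R)=T(R)\cdot q\wT(\Frac R)$.
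\end{lemma}

\begin{proof}
Let $\mathrm{Div}$ be the divisor group of $B\otimes R$. It is a permutation
module and all the maps $Q^H\to M^H$ are onto. So
$(Q\otimes\mathrm{Div})^\Gamma\to(M\otimes\mathrm{Div})^\Gamma$ is onto. As
$B\otimes R$ is \'etale over $R$, the group $\mathrm{Div}^H$ is the divisor group
of $B_H\otimes R$, in which every divisor is principal. So
$\wT(\Frac R)\to(Q\otimes\mathrm{Div})^\Gamma$ is onto. A point with trivial
divisor lies in $T(R)$.
\end{proof}

\begin{prop}\label{ordinary}
Let $A\to R$ be a local homomorphism to a complete regular local ring of
dimension $2$. Suppose that $\varpi$ is part of a regular system of parameters of
$R$ and that $z\in\varpi^NR$. Let $V$ be the completion of $R_{(\varpi)}$. Then
every element of $\beta_V(T(\Frac R))$ has a representative in $R/(\varpi)$.
\end{prop}

\begin{proof}
By Lemma \ref{eis}, the rings $B_H\otimes R$ are regular and local. By Lemma
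\ref{poles}, it is enough to consider $g\in T(R[1/\varpi])$. The units of
$B\otimes R[1/\varpi]$ are generated by $x$ and the units of $B\otimes R$. After
dividing by some $\nu(w)$, we may therefore assume that $g\in T(R)$. Then
$\phi(g\bmod\varpi^N)$ lies in $R/\varpi^N$. It is divisible by $\varpi^c$ in
$V/\varpi^N$, and hence in $R/\varpi^N$.
\end{proof}

In the second case $\varpi$ is a product of two parameters. Here the congruence
with characteristic $p$ is available only on an annulus.

\begin{prop}\label{special}
For every field $\kappa'\supset k$ there is an integer $e_0\geq C+N$ with the
following property. Let $K'$ be a complete discretely valued extension of $K_1$
with residue field $\kappa'$ and ramification index at least $e_0$. Let $\OO'$ be
its ring of integers and $\pi$ a uniformizer. Let $V$ be the completion of
$\OO'[[y]]_{(\pi)}$, and put $\varpi=\pi y$ and $z=\pi_1/\varpi^C$. Then $V$ is
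admissible, and every element of $\beta_V(T(\Frac\OO'[[y]]))$ has a
representative in $\kappa'[[y]]$.
\end{prop}

\begin{proof}
Regard the power series ring $R_0=\kappa'[[\pi,y]]$ as a $k[[\varpi]]$-algebra by
$\varpi=\pi y$. By the strong approximation theorem (\cite{PP}), there is
$N'\geq N$ such that every point of $\cG(R_0/(\pi,y)^{N'})$ is congruent modulo
$(\pi,y)^{2c}$ to a point of $\cG(R_0)$. Put $\rho_0=|\Gamma|N'$ and
$e_0=C(\rho_0+1)+N'$. Then $z\in\pi^{N'}V$, so $V$ is admissible.

Normalize the valuation by $v(\pi)=1$. Let $R$ be the ring of bounded analytic
functions on the open annulus $0<v(y)<\rho_0$ over $K'$. It is an
$A[1/\varpi]$-algebra, and $\OO'[[y]]\subset R\subset F_V$. The ring $B_H$ has
parameters $x_H,z$, and $\pi_1$ is a unit times $zx_H^{C[\Gamma:H]}$. So the
generic fibre of $\operatorname{Spf}B_H$ is an open annulus with coordinate
$x_H$. It follows that $B_H\otimes_AR$ is the ring of bounded analytic functions
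on the annulus
\[
1<[\Gamma:H]\,v(x_H)<1+\rho_0.
\]
By Weierstrass preparation this ring is a principal ideal domain. Each of its
units is a monomial in $\pi$ and $x_H$ times a function of constant absolute
value $1$.

By Lemma \ref{poles}, it is enough to consider $g\in T(R)$. The exponents of
$\pi$ and of $x$ in $g$ are elements $w_1$ and $w_2$ of $M^\Gamma$. The point
$w_1\otimes\pi$ lies in $q\wT(R)$, because $Q^\Gamma\to M^\Gamma$ is onto. For
$\lambda\in\Hom(M,\Z)^\Gamma$ we have $\lambda(g)\in R^\times$, so
$w_2\in\Nm_\Gamma M$ by \eqref{norms}. Thus we may assume that all coordinates of
$g$ have constant absolute value $1$.

Write such a coordinate, or its inverse, as $\sum g_{ij}x^iy^j$, where
$0\leq i<|\Gamma|$, $j\in\Z$ and $g_{ij}\in K'$. Consider the monomial valuation
with $v(y)=\rho$ irrational. Then $v(x)=(1+\rho)/|\Gamma|$, and the non-zero terms
of the sum have distinct valuations. Hence
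\[
v(g_{ij})+j\rho+i(1+\rho)/|\Gamma|\geq0\qquad(0<\rho<\rho_0).
\]
Letting $\rho$ tend to $0$ gives $v(g_{ij})\geq0$. Letting $\rho$ tend to $\rho_0$
gives $v(g_{ij})\geq N'$ for $j<0$. So $g\in T(V)$, and its reduction modulo
$\pi^{N'}$ is a point $\bar g$ of $\cG$ over the subring
$\OO'[[y]]/\pi^{N'}\simeq R_0/\pi^{N'}$.

Choose $g'\in\cG(R_0)$ congruent to $\bar g$ modulo $(\pi,y)^{2c}$. The completed
local rings of $R_0$ at $(\pi)$ and at $(y)$ both have the form $E[[\varpi]]$. By
Corollary \ref{phi}, $\phi(g')$ is divisible by $\pi^cy^c$. Therefore the
coefficient of $\pi^cy^j$ in $\phi(\bar g)$ is zero for $j<c$. This says that
$\varpi^{-c}\phi(\bar g)\bmod\pi$ lies in $\kappa'[[y]]$.
\end{proof}

\section{The local-global principle and its converse}\label{lgp}

In this section $F$ is a semi-global field over $K$, with residue field $\kappa$,
and $M$ is a lattice for a finite group $G$. We start with the easy direction,
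which holds at every prime.

\begin{prop}\label{easy}
Let $p$ be any prime. If $M$ is $p$-retract rational, then $\Sh(F,T_{M,L})$ has no
$p$-torsion for any Galois extension $L/F$ with group $G$.
\end{prop}

\begin{proof}
By \eqref{res} and Hilbert's Theorem 90, $\Sh(F,T_{M,L})$ embeds in the group of
everywhere locally trivial classes in $H^2(F,T_{S,L})$. Multiplication on
$T_{S,L}$ by some integer prime to $p$ factors through a quasi-trivial torus. For
such a torus, $H^2$ is a sum of Brauer groups of finite extensions of $F$. These
contain no non-zero locally trivial class (\cite[Theorem 4.3]{CTPS1}). So that
integer kills $\Sh(F,T_{M,L})$.
\end{proof}

Section \ref{twodim} requires a highly ramified field of constants. The next
lemma finds one locally on a model, without changing $F$.

\begin{lemma}\label{disc}
Let $K'/K$ be a finite separable extension over which the curve of $F$ has a
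point, and let $\OO'$ be its ring of integers. There are models $\XX$ as in
Subsection \ref{patch} with any prescribed finite number of closed points $P$
such that $\widehat R_P\simeq\OO'[[s]]$ over $\OO_K$.
\end{lemma}

\begin{proof}
An \'etale map to the affine line sends a neighbourhood of a $K'$-point onto an
open subset of $K'$, and primitive elements are dense in $K'$. So the curve has
infinitely many closed points with residue field $K'$. Choose the required number
of them, and a model on which their closures are regular and disjoint.

Let $R$ be the completed local ring at the point where one closure meets the
special fibre. Then $R/(s_0)=\OO'$ for a parameter $s_0$. Let $u\in R$ lift a
uniformizer of $\OO'$. Blow up $j$ times at the closed point of this closure. The
new completed local ring $R_j$ has parameters $u$ and $s=s_0/u^j$, and
$R_j/(s)=\OO'$.

Let $\theta\in R$ lift an integral primitive element of $K'/K$, with minimal
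polynomial $\psi$. Then $\psi(\theta)\in s_0R$, and
$\psi'(\theta)\in u^iR^\times+s_0R$ for some $i$. For $j>2i$, Newton's method
gives a root of $\psi$ in $R_j$ congruent to $\theta$ modulo $s$. As $R_j$ is
normal, this root defines a section $\OO'\to R_j$. Hence $R_j=\OO'[[s]]$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\kappa$ has characteristic $p>0$ and that $M$ is not $p$-retract
rational. Let $r\geq1$. Then there are a Galois extension $L/F$ with group $G$, a
finite extension $\kappa'/\kappa$, and a subgroup of $\Sh(F,T_{M,L})$ which maps
onto $\kappa'^{\,r}$. This subgroup lies in the image of \eqref{cosets} for some
$\XX$ and $\PP$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a Sylow $p$-subgroup of $G$. We apply Sections \ref{cdvf} and
\ref{twodim} to $\Gamma$, with $K_1$ of the same characteristic as $K$. Put
\[
d=p\ell r,\qquad f(t)=t^d+t.
\]
The field $K$ contains $\Q_p$ or $\Fp((\pi_1))$, where in the second case $\pi_1$
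is a uniformizer of $K$. Choose a finite separable extension of $K$ which contains
$K_1$ and the roots of unity of order prime to $p$ dividing $|G|$, over which the
curve has a point, and whose residue field $\kappa'$ splits $f$. Let $K'$ be a
totally ramified separable extension of it whose ramification index over $K_1$ is
at least the integer $e_0$ of Proposition \ref{special}. Let $\OO'$ be its ring of
integers and $\pi$ a uniformizer.

\emph{Step 1: the extension $L$.} Choose cyclic subgroups $G_1,\dots,G_h$ of order
prime to $p$ which, together with $G_0=\Gamma$, generate $G$. By Lemma \ref{disc},
there is a model with closed points $P_0,\dots,P_h$ whose completed local rings
are $\OO'[[s]]$. Each of them lies on a single branch, given by $\pi=0$.

For $i\geq1$, adjoining a $|G_i|$-th root of $1+\pi/s$ to $F_{P_i}$ gives a field
extension with group $G_i$. It splits over the branch field. At $P_0$ put
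$t=s/\pi^j$, and pull $\mathfrak L$ back to $F_{P_0}$ along
\begin{equation}\label{tau}
\tau=\bigl(\pi^\ell f(t)\bigr)^{n/\ell}.
\end{equation}
The point $\tau=\infty$ splits in $\mathfrak L$, so the cover is split on a disc
around that point. For $j$ large, $1/\tau$ has large valuation in the branch
field. Hence the pulled back $\Gamma$-torsor splits over the branch field. It is
connected, because it is totally ramified over the ring $V$ of Step 2.

Induce these torsors to $G$. Patch them with trivial torsors over all the other
fields, in such a way that over each branch the identity section is matched with
the identity section or with a section of the $G_i$-torsor. We get a $G$-torsor
over $F$. The special fibre is connected, so one connected component of this
torsor contains all the identity sections and all the $G_i$-torsors. That
component is stable under every $G_i$, and hence under $G$. So the torsor is a
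Galois field extension $L/F$ with group $G$. Over $F_{P_0}$, the torus $T_{M,L}$ is
the torus $T$ of Section \ref{twodim}, pulled back along \eqref{tau}. We denote it
by $T$.

\emph{Step 2: the component and its cyclic cover.} Blow up $j$ times above $P_0$,
following $s=0$. The last exceptional curve $X_0\simeq\mathbf P^1_{\kappa'}$ has
coordinate $t$, and it meets the rest of the special fibre only at $t=\infty$. The
completed local rings at its other closed points are those of $\OO'[t]$. At
$\infty$ the parameters are $1/t$ and $\pi t$. After $d/\ell-1$ further blow-ups at
the point $\infty$ of $X_0$, they are $1/t$ and $\pi t^{d/\ell}$. Let $\eta$ be the
generic point of $X_0$. Choose $\PP$ on this model so that
$\PP\cap X_0=\{\infty\}$, and put $U=X_0\setminus\{\infty\}$.

Let $y^\ell=f(t)$ and $\varpi=\pi y$, so that $\varpi^n=\tau$. The extension
$F_\eta(y)/F_\eta$ is unramified with group $\mu_\ell$. Its valuation ring $V$ is
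admissible, with $z=\pi_1/\varpi^C$. The residue field of $V$ is the function field
of the smooth projective curve
\[
D:\quad y^\ell=t^d+t
\]
over $\kappa'$.

Let $P'$ be a closed point of $D$ above $P\in X_0$. Let $R$ be the corresponding
local factor of the normalization of $\widehat R_P$ in $F_P[y]/(y^\ell-f)$, and
let $V_{P'}$ be the completed local ring of $R$ along $X_0$. It is an admissible
extension of $V$, and its residue field is the completion of $\kappa'(D)$ at $P'$.
We claim:
\begin{equation}\label{reg}
\text{for $g\in T(F_P)$, the class $\beta_{V_{P'}}(g)$ has a representative
regular at $P'$.}
\end{equation}
If $P\in U$ and $f(P)\neq0$, then $R$ is \'etale over $\widehat R_P$ and $y$ is a
unit. If $P=\infty$, then $R=\widehat R_P$ and $\varpi$ is a unit times
$\pi t^{d/\ell}$. In both cases $\varpi$ is a regular parameter dividing $\pi$, so
$z\in\varpi^NR$ and Proposition \ref{ordinary} applies. If $f(P)=0$, then $P$ is
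rational and $f'\equiv1$ modulo $p$. So $R=\OO'[[y]]$, and Proposition
\ref{special} applies. This proves \eqref{reg}.

\emph{Step 3: exact differentials.} Consider the linearly independent forms
\[
\omega_i=t^{pi}y^{-a}\,dt\qquad(0\leq i<r)
\]
on $D$. They are regular at the points where $y=0$, since $dt=\ell y^{\ell-1}dy$
and $a<\ell$. At the points above $\infty$, the order of $\omega_i$ is
$apr-pi-2\geq0$. So they are regular everywhere. Writing $a+m\ell=pa'$, we have
\[
\omega_i=(t^iy^{-a'})^p\,(t^d+t)^m\,dt.
\]
Since $p\mid d$ and $m\leq p-2$, each $\omega_i$ is exact. In particular, the
product of $\omega_i$ with a $p$-th power has no residues.

\emph{Step 4: the reciprocity law.} Fix one of the $\ell$ rational points
$\infty'$ of $D$ above $\infty$. The fraction field of $V_{\infty'}$ is the branch
field $F_{\infty,\eta}$. By Step 3, there is a well defined homomorphism
\[
\Phi:T(F_{\infty,\eta})\to\kappa'^{\,r},\qquad
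\Phi(g)=\bigl(\operatorname{Res}_{\infty'}
\beta_{V_{\infty'}}(g)\,\omega_i\bigr)_{0\leq i<r}.
\]
It is onto, because $\beta_{V_{\infty'}}$ is onto and the $\omega_i$ are linearly
independent. By \eqref{reg}, it kills $T(F_\infty)$.

Let $g\in T(F_U)\subset T(F_\eta)$. It is fixed by $\mu_\ell$. By Proposition
\ref{inv}, $\beta_V(g)$ has a representative $\xi\in\kappa'(D)$ with
$\zeta(\xi)=\zeta^a\xi$. So $\xi\omega_i$ is $\mu_\ell$-invariant, and its residues
at the $\ell$ points above $\infty$ are equal. For each closed point $P\in U$ we
have $g\in T(F_P)$. By \eqref{reg}, at a point above $P$ the form $\xi\omega_i$ is
the sum of a regular form and an exact form, so it has no residue there. The
residue theorem on $D$ gives $\ell\operatorname{Res}_{\infty'}\xi\omega_i=0$. As
$p\nmid\ell$, we conclude that $\Phi(g)=0$.

Map $T(F_{\infty,\eta})$ to $\Sh(F,T)$ by \eqref{cosets}, placing $1$ at all the
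other branches. The kernel of this map is contained in $T(F_U)\,T(F_\infty)$, on
which $\Phi$ vanishes. So its image maps onto $\kappa'^{\,r}$.
\end{proof}

Proposition \ref{easy} and Theorem \ref{main} prove Theorem \ref{thmB}. Applying
them at every prime gives Theorem \ref{thmA}, in the following form.

\begin{cor}\label{allp}
For each prime $p$ dividing $|G|$, choose any semi-global field $F^{(p)}$ of
residue characteristic $p$. Then $M$ is retract rational if and only if
$\Sh(F^{(p)},T_{M,L})=0$ for all these $p$ and all Galois extensions $L/F^{(p)}$
with group $G$. In that case the local-global principle holds for all the tori
$T_{M,L}$ over all semi-global fields.
\end{cor}

\section{Counterexamples}

Let $F$ be any semi-global field whose residue field $\kappa$ has characteristic
$p>0$. For a finite separable extension $L/F$, let $T_{L/F}$ be the norm one
torus. The group $\Sh(F,T_{L/F})$ consists of the elements of $F^\times$ that are
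norms at every discrete valuation, modulo the norms from $L$.

\begin{cor}\label{normone}
Let $G$ be a finite group. If its Sylow $p$-subgroups are cyclic, then
$\Sh(F,T_{L/F})$ has no $p$-torsion for any Galois extension $L/F$ with group $G$.
Otherwise the $p$-part of $\Sh(F,T_{L/F})$ is unbounded as $L$ varies, and it is
infinite for some $L$ if $\kappa$ is infinite.
\end{cor}

\begin{proof}
The cocharacter lattice is the augmentation ideal of $G$. It is $p$-retract
rational exactly when the Sylow $p$-subgroups are cyclic (\cite{EM}, \cite{CTS},
\cite{Sc}). Apply Theorem \ref{thmB}.
\end{proof}

\begin{remark}
So the condition on the degree in \cite{Mi} cannot be dropped for any $F$. The
norm principle fails for some quaternion extensions of $\Q_2(t)$, although it
holds for all such extensions of number fields. It also fails for some extensions
of $\Q_p(t)$ of degree $p^2$ whose Galois closure has the full symmetric group.
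Indeed, that group contains a regular subgroup $(\Z/p)^2$, and $p$-retract
rationality passes to subgroups.
\end{remark}

\begin{cor}
Let $G$ act on a based root datum with cocharacter lattice $M$. For a Galois
extension $L/F$ with group $G$, let $H_L$ be the corresponding quasi-split
reductive $F$-group. If $M$ is not $p$-retract rational, then the local-global
principle fails for $H_L$ for some $L$.
\end{cor}

\begin{proof}
Take $L$, $U$ and $\Phi$ as in the proof of Theorem \ref{main}. The torus
$T=T_{M,L}$ is a maximal torus of a Borel subgroup of $H_L$. So
$T(E)/R\to H_L(E)/R$ is an isomorphism for every extension $E/F$
(\cite[Proposition 14]{CTS}). The map $\Phi$ kills $q\wT(F_{\infty,\eta})$, the
group of $R$-trivial points. It therefore extends to a surjective homomorphism on
$H_L(F_{\infty,\eta})$, which kills $H_L(F_U)$ and $H_L(F_\infty)$. Hence the
double coset space in \eqref{cosets} has more than one element.
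\end{proof}

\begin{remark}
Theorem \ref{main} gives a lower bound for $\Sh(F,T)$ and does not compute it. In
particular, we do not decide whether every locally trivial torsor under a wildly
ramified torus arises by patching on some model.
\end{remark}

\end{document}
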